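\documentclass[amsmath,amssymb]{revtex4}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{{\rm i}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bk}{\boldsymbol{\kappa}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Res}{\operatorname{Res}}
\begin{document}
\title{Prescribed rogue clusters and prescribed multiple roots of Adler--Moser polynomials in integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inverse problem for rogue patterns is studied: given rogue waves of orders $n_1,\dots,n_r$ and $r$ distant locations, find one rogue wave that displays them all. Let $M=n_1+\cdots+n_r$. It is first shown that, for generic points $z_1,\dots,z_r$, the lowest order of an Adler--Moser polynomial with a root of multiplicity $n_i(n_i+1)/2$ at each $z_i$ is $M$, and that there are exactly $M!/(n_1!\cdots n_r!)$ solutions of this order. For arbitrary distinct points, a solution whose other roots are all simple exists at every order $N\ge 4M^3+3M^2$. It is then shown that each prescribed root can be made to carry any $n_i$-th order rogue wave, with internal parameters chosen independently at each root. In particular, triangular clusters and super rogue waves can coexist in any number and any arrangement. Error bounds are derived, which are uniform on the whole spatial-temporal plane when the other roots are simple, and the order $M$ is proved to be minimal for generic arrangements. These results are established for the nonlinear Schr\"odinger equation and the generalized derivative nonlinear Schr\"odinger equations.
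\end{abstract}
\maketitle

\section{Introduction}

Rogue waves are large excitations that rise out of a uniform background and then sink back into it. Their basic mathematical models are the rational solutions of the nonlinear Schr\"odinger (NLS) equation. The simplest was found by Peregrine \cite{Peregrine}, and solutions of all orders are now available \cite{AAS,DGKM,GLL,OY}. Such waves have been produced in optical fibers and water tanks \cite{Kibler,Chabchoub}, and they have counterparts in many other integrable systems, including the generalized derivative NLS (GDNLS) equations \cite{YCY}.

A high-order rogue wave with large internal parameters breaks up into a geometric pattern \cite{KAA}. Yang and Yang linked these patterns to roots of the Yablonskii--Vorob'ev hierarchy when one parameter is large \cite{YY21a,YY21b}, and to roots of Adler--Moser polynomials when several are large \cite{YY24}. A simple root produces a fundamental rogue wave. Multiple roots were treated by Lin and Ling \cite{LL} for three families of polynomials, having one root of multiplicity $N(N-1)/2$, one triple root, or two triple roots. They found that such roots can carry lower-order rogue waves whose positions are adjustable. Yang and Yang \cite{YY25} then treated an arbitrary multiple root under parameters of single-power form. They showed that its multiplicity is a triangular number, and that it produces a triangular cluster if it is nonzero and a lower-order rogue wave with zero parameters if it is zero. Later work has dealt with Umemura polynomials, which have at most one multiple root \cite{YY26}, and with two movable groups of simple roots in the coupled NLS equations \cite{DLL}. These studies start from a polynomial and predict its pattern. They do not determine which multiple roots can occur together, where they can lie, or which combinations of waves they can carry.

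In this paper, we start from the pattern and construct the solution. We prescribe points $z_1,\dots,z_r$ and multiplicities $n_i(n_i+1)/2$. For generic points, we find the lowest order of an Adler--Moser polynomial with these roots, namely $n_1+\cdots+n_r$, and we count the solutions of that order (Theorem~\ref{T1}). For arbitrary points, we construct solutions that have no further multiple roots (Theorem~\ref{T2}). This is a converse to the multiplicity theorem of \cite{YY25}: when the order is free, triangularity is the only restriction on the multiple roots. We then place an arbitrary $n_i$-th order rogue wave at each of these roots, for the NLS and GDNLS equations (Theorems~\ref{T3} and \ref{T4}). Lastly, we prove that for generic points no rogue wave of order below $n_1+\cdots+n_r$ can display such a pattern, however its parameters are chosen (Theorem~\ref{T5}).

\section{Preliminaries}

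We write $T_n=n(n+1)/2$, and $[\epsilon^k]f$ denotes the coefficient of $\epsilon^k$ in $f$. Parameter vectors carry odd subscripts. For $\bk=(\kappa_1,\kappa_3,\dots,\kappa_{2N-1})\in\C^N$, we set
\begin{equation}
\xi_{\bk}(\epsilon)=\kappa_1\epsilon+\kappa_3\epsilon^3+\cdots+\kappa_{2N-1}\epsilon^{2N-1},\qquad
D_\rho\bk=(\rho\kappa_1,\rho^3\kappa_3,\dots,\rho^{2N-1}\kappa_{2N-1}).
\end{equation}

\subsection{Adler--Moser polynomials}

The Adler--Moser polynomial of order $N$ is the Wronskian \cite{AM,YY25}
\begin{equation}
\Theta_N(z;\bk)=c_N\det_{1\le i,j\le N}\left(\theta_{2i-j}(z)\right),\qquad \theta_k(z)=[\epsilon^k]\,e^{z\epsilon+\xi_{\bk}(\epsilon)},
\end{equation}
where $c_N=\prod_{j=1}^N(2j-1)!!$ and $\Theta_0=1$. It is monic of degree $T_N$, and $\Theta_N(\rho z;D_\rho\bk)=\rho^{T_N}\Theta_N(z;\bk)$. The parameter $\kappa_1$ only translates $z$ and is often set to zero. We keep it because we will prescribe positions. If $\kappa_3$ is the only nonzero parameter, then $\Theta_N$ is a rescaled Yablonskii--Vorob'ev polynomial, all of whose roots are simple \cite{FOU}.

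\subsection{Lattices and their roots}

To handle parameters that escape to infinity, we use the Grassmannian description of rational Korteweg--de Vries solutions due to Sato and to Segal and Wilson \cite{SW}. We derive the few facts that we need.

Let $\cO=\C[[\epsilon]]$, $\cE=\C[[\epsilon^2]]$ and $\cH_N=\epsilon^{-N}\cO/\epsilon^N\cO$. Let $X_N$ be the set of spaces $\Lambda$ of Laurent series such that
\begin{equation}
\epsilon^N\cO\subset\Lambda\subset\epsilon^{-N}\cO,\qquad \dim\left(\Lambda/\epsilon^N\cO\right)=N,\qquad \epsilon^2\Lambda\subset\Lambda .
\end{equation}
We call these spaces \emph{lattices} and identify them with their images in $\cH_N$. Then $X_N$ is a compact subset of the Grassmannian of $N$-dimensional subspaces of $\cH_N$, and $\{\cO\}=X_0\subset X_1\subset\cdots$. The distance between two subspaces is the norm of the difference of their orthogonal projections, with the monomials $\epsilon^k$ taken as orthonormal. Set
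\begin{equation}\label{LN}
\Lambda_m(\bk)=\epsilon^{-m}e^{\xi_{\bk}}\cE+\epsilon^m\cO=e^{\xi_{\bk}}\left(\epsilon^{-m}\cE+\epsilon^{m+1}\cE\right),\qquad \bk\in\C^m .
\end{equation}
Invertible power series act on $X_N$ by multiplication, and the even ones act trivially. The dilation $D_\rho:f(\epsilon)\mapsto f(\rho\epsilon)$ acts as well. We have $e^{\xi_{\bb}}\Lambda_m(\bk)=\Lambda_m(\bk+\bb)$ and $D_\rho\Lambda_m(\bk)=\Lambda_m(D_\rho\bk)$. The \emph{degree} of a Laurent polynomial is its highest exponent.

\begin{lem}\label{L1}
Let $\Lambda\in X_N$.

(a) $\Lambda=\Lambda_m(\bk)$ for a unique $m\le N$, called its order, and a unique $\bk\in\C^m$. On the open set $X_N\setminus X_{N-1}$, $\bk$ depends continuously on $\Lambda$.

(b) There is an integer $n\ge0$, called the index of $\Lambda$, such that the degrees of the Laurent polynomials in $\Lambda$ form the set
\begin{equation}
\cD_n=\{-n,-n+2,\dots,n-2\}\cup\{n,n+1,n+2,\dots\}.
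\end{equation}

(c) Let $\ind_z\Lambda$ be the index of $e^{z\epsilon}\Lambda$. If $\Lambda=\Lambda_m(\bk)$ and $\ind_z\Lambda=n$, then $\Theta_m(\cdot\,;\bk)$ vanishes at $z$ to order exactly $T_n$. We call the roots of this polynomial the roots of $\Lambda$.

(d) If $\Lambda^k\to\Lambda$ in $X_N$ and $\ind_z\Lambda=n$, then exactly $T_n$ roots of $\Lambda^k$, counted with multiplicity, lie in any given sufficiently small disc around $z$ when $k$ is large. In particular, $\ind_z\Lambda$ is upper semicontinuous in $(z,\Lambda)$.
\end{lem}

\textbf{Proof.} (a) Suppose some $g\in\Lambda$ has a pole of order $N$. Then $\Lambda=g\cE+\epsilon^N\cO$ by dimension. This is $\Lambda_N(\bk)$, where $\xi_{\bk}$ is the odd part of $\ln(\epsilon^Ng)$ modulo $\epsilon^{2N}$. This formula also gives uniqueness and continuity of $\bk$. If there is no such $g$, then $\Lambda$ has codimension $N-1$ in $\epsilon^{1-N}\cO$. The quotient is annihilated by $\epsilon^{2N-2}$, so $\Lambda\in X_{N-1}$.

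(b) The set of degrees is stable under adding $2$, and it omits exactly $N$ of the integers $\ge -N$. If $d$ and $d'$ are its smallest even and odd members, then it omits $(d+d'+2N-1)/2$ of them. Hence $\{d,d'\}=\{-n,n+1\}$ for some $n\ge 0$.

(c, d) The map $f\mapsto\tilde f(z)=[\epsilon^{N-1}]e^{z\epsilon}f$ is an isomorphism from $\cH_N$ onto the polynomials of degree less than $2N$. Let $W_\Lambda$ be the Wronskian of the image of $\Lambda$. It is defined up to a constant factor and depends continuously on $\Lambda$. If $e^{z\epsilon}f$ is a Laurent polynomial of degree $d<N$, then $\tilde f$ vanishes at $z$ to order $N-1-d$. So $W_\Lambda$ vanishes at $z$ to order
\[
\sum_{d\in\cD_n,\ d<N}(N-1-d)-\frac{N(N-1)}2=T_n ,
\]
which does not depend on $N$. For $N=m$, the basis $\epsilon^{m-2i}e^{\xi_{\bk}}$ is mapped to $\theta_{2i-1}$, $1\le i\le m$. Therefore $W_\Lambda$ is proportional to $\Theta_m(z;\bk)$ for every $N\ge m$. This proves (c), and (d) follows from Hurwitz's theorem. $\Box$

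Part (c) contains Theorem~1 of \cite{YY25}, and part (b) plays the role of the row echelon lemma there. Triangular multiplicities are also classical for poles of rational Korteweg--de Vries potentials \cite{DG}.

\subsection{Local parameters at a multiple root}

Let $U_n$ be the chart of the Grassmannian formed by the subspaces with a basis
\begin{equation}\label{chart}
f_d=\epsilon^d+\sum_{q\ge -N,\ q\notin\cD_n}c_{dq}\epsilon^q,\qquad d\in\cD_n,\quad d<N .
\end{equation}
A lattice of index $n$ lies in $U_n$ and has $c_{dq}=0$ for $q>d$. The dilation $D_\rho$ multiplies $c_{dq}$ by $\rho^{q-d}$. We define a holomorphic map $\pi_n:U_n\to\C^n$ by
\begin{equation}
\pi_n(\Lambda)=\bb\quad\Longleftrightarrow\quad \sum_{q>-n}c_{-n,q}\,\epsilon^{q+n}\equiv\tanh\xi_{\bb}\pmod{\epsilon^{2n}} .
\end{equation}
This makes sense because only odd powers occur in the sum. Clearly $\pi_nD_\rho=D_\rho\pi_n$. Since $1+\tanh\xi=e^\xi/\cosh\xi$, we have $\Lambda_n(\bb)\in U_n$ and $\pi_n(\Lambda_n(\bb))=\bb$. The next lemma shows that $\pi_n$ gives the internal parameters of the cluster into which a multiple root splits.

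\begin{lem}\label{L2}
Let $\Lambda\in X_N\cap U_n$ have coordinates $c=(c_{dq})$, where $n\ge1$.

(a) The index of $\Lambda$ is at most $n$, with equality if and only if $\pi_n(\Lambda)=0$.

(b) There is a map $\Psi(\delta,\bb,c)$ into the Grassmannian, holomorphic near the set $\delta=0$, such that $\Psi(0,\bb,c)=\Lambda_n(\bb)$, and $D_{1/\delta}\Lambda=\Psi(\delta,\bb,c)$ whenever $\pi_n(\Lambda)=D_\delta\bb$ with $\delta\ne0$ small. In particular, for bounded $\bb$ and $c$,
\begin{equation}\label{zoom}
\dist\left(D_{1/\delta}\Lambda,\Lambda_n(\bb)\right)=O(\delta).
\end{equation}
\end{lem}

\textbf{Proof.} (a) By Eq.~(\ref{chart}), $\Lambda$ has no element of degree below $-n$, and an element of degree $-n$ must be a multiple of $f_{-n}$. This vector has degree $-n$ exactly when $\pi_n(\Lambda)=0$.

(b) The lattice $D_{1/\delta}\Lambda$ contains $\hat f_d=\epsilon^d+\sum_qc_{dq}\delta^{d-q}\epsilon^q$. If $d\ge n$, only positive powers of $\delta$ occur here. If $d=-n$, the terms with $q>-n$ are those of $\epsilon^{-n}\tanh\xi_{\bb}$, and the others carry positive powers of $\delta$. Thus the $N$ vectors $\epsilon^{2i}\hat f_{-n}$ $(0\le i<n)$ and $\hat f_d$ $(n\le d<N)$ of this lattice are polynomials in $(\delta,\bb,c)$. At $\delta=0$ they form a basis of $\Lambda_n(\bb)$. We take $\Psi$ to be their span. $\Box$

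To differentiate $\pi_n$, we use the bracket
\begin{equation}
\{f,g\}=\frac{f(\epsilon)g(-\epsilon)-f(-\epsilon)g(\epsilon)}{2\epsilon}.
\end{equation}
It is a series in $\lambda=\epsilon^2$, and $\Res$ will denote the coefficient of $\lambda^{-1}$. The bracket is alternating and bilinear over even series. It is unchanged when both arguments are multiplied by $e^{\xi}$ with $\xi$ odd. Hence Eq.~(\ref{LN}) gives $\{\Lambda,\Lambda\}\subset\cE$ for every lattice.

\begin{lem}\label{L3}
Let $\ind_z\Lambda=n\ge1$, and let $v=e^{-z\epsilon}P\in\Lambda$, where $P$ is the monic Laurent polynomial of degree $-n$ in $e^{z\epsilon}\Lambda$. Let $\Lambda^s\in X_N$ and $v^s\in\Lambda^s$ depend holomorphically on $s$, with $\Lambda^0=\Lambda$ and $v^0=v$, and let a dot denote $d/ds$ at $s=0$. Then the derivative of $\pi_n(e^{z\epsilon}\Lambda^s)$ at $s=0$ is related to the vector $\left(\Res\lambda^j\{\dot v,v\}\right)_{0\le j<n}$ by an invertible matrix that depends only on $P$.
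\end{lem}

\textbf{Proof.} Let $P^s$ be the vector $f_{-n}$ of $e^{z\epsilon}\Lambda^s$, and let $\dot\bb$ be the derivative in question. Differentiating $\{e^{-z\epsilon}P^s,v^s\}\in\cE$ gives $\{\dot P,P\}\equiv\{\dot v,v\}$ modulo $\cE$. Now $\dot P$ equals $\epsilon^{-n}\xi_{\dot\bb}$ plus terms of degree below $-n$, and those terms contribute only to powers of $\lambda$ below $\lambda^{-n}$. So for $1\le j\le n$, the coefficient of $\lambda^{j-1-n}$ in $\{\dot P,P\}$ is $(-1)^n\dot b_{2j-1}$ plus a combination of $\dot b_{2j+1},\dots,\dot b_{2n-1}$. $\Box$

\section{Adler--Moser polynomials with prescribed multiple roots}

Our data $(\bz,\bn)$ consist of distinct points $z_1,\dots,z_r\in\C$ and positive integers $n_1,\dots,n_r$. We set $M=n_1+\cdots+n_r$. A lattice \emph{dominates} the data if $\ind_{z_i}\Lambda\ge n_i$ for all $i$. A vector $\bk\in\C^N$ is a \emph{realization of order $N$} if each $z_i$ is a root of $\Theta_N(z;\bk)$ of multiplicity exactly $T_{n_i}$. A realization is \emph{clean} if all other roots are simple. Near a realization, the map
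\begin{equation}
F(\Lambda)=\left(\pi_{n_1}(e^{z_1\epsilon}\Lambda),\dots,\pi_{n_r}(e^{z_r\epsilon}\Lambda)\right)\in\C^M
\end{equation}
is holomorphic. By Lemma~\ref{L2}(a), a nearby lattice dominates the data if and only if $F(\Lambda)=0$, and its indices are then exactly $n_i$. The realization is \emph{regular} if $\bk\mapsto F(\Lambda_N(\bk))$ has rank $M$ there. This means that the internal parameters of all $r$ clusters can be varied independently. Notice that $D_\rho$ carries realizations of $(\bz,\bn)$ to those of $(\rho\bz,\bn)$ and preserves both properties.

As an example, $\Theta_2=(z+\kappa_1)^3-3\kappa_3$. Two given points can be completed to an equilateral triangle in two ways, so $\bn=(1,1)$ has two realizations of order $2$. The data $\bn=(1,1,1)$ have a realization of order $2$ only when the three points form such a triangle. Thus special positions behave differently from generic ones. The following two theorems treat generic and arbitrary positions respectively.

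\begin{thm}\label{T1}
For every $\bn$ there is a nonzero polynomial $\Delta_{\bn}(z_1,\dots,z_r)$ with rational coefficients such that the following statements hold whenever $\Delta_{\bn}(\bz)\ne0$.

(a) No Adler--Moser polynomial of order $N<M$ vanishes to order at least $T_{n_i}$ at every $z_i$.

(b) For $N=M$, the number of parameter vectors $\bk$ with this property is exactly
\begin{equation}\label{count}
\frac{M!}{n_1!\,n_2!\cdots n_r!}.
\end{equation}
All of them are regular realizations. They are also clean if $n_2=\cdots=n_r=1$.

(c) Regular realizations exist at every order $N\ge M$.
\end{thm}

\begin{thm}\label{T2}
For arbitrary data $(\bz,\bn)$, there is a clean regular realization of every order $N\ge4M^3+3M^2$.
\end{thm}

The union of the sets $X_N$ is the affine Grassmannian of $SL_2$, and (\ref{count}) is the intersection number suggested by its well-known cohomology ring \cite{PS}. The difficulty is that our conditions are far from being in general position, since each depends on a single number $z_i$. We overcome it by letting the points collide, an idea borrowed from the Schubert calculus of Wronskians \cite{EH,Sottile}. No intersection theory will be used.

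\subsection{Two prescribed roots}

\begin{lem}\label{L4}
Let $r=2$ and $z_1\ne z_2$. Every lattice that dominates the data has order at least $n_1+n_2$. Exactly $\binom{n_1+n_2}{n_1}$ such lattices have order $n_1+n_2$, and they are all regular realizations. They are clean if $n_2=1$.
\end{lem}

\textbf{Proof.} Let $\Lambda$ have order $N$ and dominate the data. The vectors of Lemma~\ref{L3} are $v_i=\epsilon^{-N}p_i(\epsilon)e^{-z_i\epsilon}$, where $p_i$ is a monic polynomial of degree $N-\ind_{z_i}\Lambda$. Put $B(\epsilon)=p_1(\epsilon)p_2(-\epsilon)$ and $G=Be^{(z_2-z_1)\epsilon}$. The condition $\{v_1,v_2\}\in\cE$ reads
\begin{equation}\label{pade}
G(\epsilon)-G(-\epsilon)=O(\epsilon^{2N+1}).
\end{equation}
This is the classical diagonal Pad\'e problem for the exponential function. For any nonzero polynomial solution $B$, consider
\[
W=G'(\epsilon)G(-\epsilon)+G(\epsilon)G'(-\epsilon)=2\left(G_o'G_e-G_oG_e'\right),
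\]
where $G_e$ and $G_o$ are the even and odd parts of $G$. The first expression shows that $W$ is a polynomial of degree $2\deg B$. The second shows that $W=O(\epsilon^{2N})$. Hence $N\le\deg B\le 2N-n_1-n_2$, which is the first claim.

Equation (\ref{pade}) imposes $N$ linear conditions on $B$. It therefore has a solution of degree $N$, which is unique up to a factor because no solution has lower degree. For this solution, $W$ is a nonzero multiple of $\epsilon^{2N}$. It follows that $B(0)\ne0$, since otherwise $W=O(\epsilon^{2N+2})$. It also follows that $B(\epsilon)B(-\epsilon)$ has only simple roots, since a multiple root would be a root of $W$.

Now let $N=n_1+n_2$. Then the indices are exactly $n_1$ and $n_2$, and $p_1$ is a monic divisor of this $B$ of degree $n_2$. It determines $\Lambda=v_1\cE+\epsilon^N\cO$. Conversely, take any such divisor, and define $p_2$ from its cofactor. Then $v_1/v_2$ is proportional to $G/[p_2(\epsilon)p_2(-\epsilon)]$, which is invertible and is even modulo $\epsilon^{2N}$. So this lattice contains $v_2$. This gives the count.

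For regularity, a variation $\dot\bk$ gives $\dot v_i=\xi_{\dot\bk}v_i$, and thus
\[
\{\dot v_i,v_i\}=(-\lambda)^{-N}\,\frac{\xi_{\dot\bk}}{\epsilon}\,\hat p_i(\lambda),\qquad \hat p_i(\epsilon^2)=p_i(\epsilon)p_i(-\epsilon).
\]
Here $\xi_{\dot\bk}/\epsilon$ is an arbitrary polynomial in $\lambda$ of degree below $N$. By Lemma~\ref{L3}, a linear relation among the rows of the Jacobian gives polynomials $q_i$ of degrees below $n_i$ with $q_1\hat p_1+q_2\hat p_2\equiv0$ modulo $\lambda^N$. The left side has degree below $N$, so it vanishes. Since $\hat p_1$ and $\hat p_2$ are coprime and have degrees $n_2$ and $n_1$, we get $q_1=q_2=0$.

Finally, if $n_2=1$, the first claim applied to $z_1$ and any other root shows that this root is simple. $\Box$

These realizations are explicit. By the classical Pad\'e formula, $B(\epsilon)$ is proportional to $\vartheta_N((z_1-z_2)\epsilon)$, where
\[
\vartheta_N(s)=\sum_{k=0}^N\frac{(2N-k)!}{k!\,(N-k)!}(2s)^k=\vartheta_N(0)\prod_{j=1}^N(1+\mu_js)
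\]
is a reverse Bessel polynomial. Each subset $I\subset\{1,\dots,N\}$ with $n_2$ elements then gives
\begin{equation}\label{explicit}
\kappa_k=\frac{(z_1-z_2)^k}{k}\sum_{j\in I}\mu_j^k-z_1\delta_{k1},\qquad k=1,3,\dots,2N-1 .
\end{equation}
As a check, take $n_1=n_2=2$ and $\kappa_1=0$. Then $z_1/z_2=s/(s-1)$ with $s=\sum_{j\in I}\mu_j$. The elementary symmetric functions of the $\mu_j$ are $1,\frac37,\frac2{21},\frac1{105}$, and their resolvent cubic gives $49Y^3+237Y^2+354Y+157=0$ for $Y=z_1/z_2+z_2/z_1$. This is equivalent to the sextic equation that Lin and Ling found for two triple roots of $\Theta_4$ \cite{LL}.

\subsection{Splitting of a multiple root}

\begin{lem}\label{L5}
Let $\bk^0\in\C^N$ be a regular realization of data that include a point $w$ with index $m$. Let $\bk'\in\C^m$ be a regular realization of $(\bz',\bn')$. Form new data by replacing $(w,m)$ with the points $w+\delta z_i'$ and indices $n_i'$. For all small $\delta\ne0$, the new data have a regular realization $\bk(\delta)\in\C^N$ such that
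\begin{equation}\label{limits}
\bk(\delta)\to\bk^0,\qquad D_{1/\delta}\,e^{w\epsilon}\Lambda_N(\bk(\delta))\to\Lambda_m(\bk')\qquad(\delta\to0).
\end{equation}
It is clean if $\bk^0$ and $\bk'$ are clean.

Suppose also that, for both $\bk^0$ and $\bk'$, the order equals the sum of the prescribed indices. If vectors $\bk^k$ dominate the new data for a sequence $\delta_k\to0$ and satisfy (\ref{limits}), then $\bk^k=\bk(\delta_k)$ for large $k$.
\end{lem}

\textbf{Proof.} Let $F$ and $F'$ be the maps attached to the two given sets of data, with the component of $F$ at $w$ written first. By regularity, $\bk\mapsto F(\Lambda_N(\bk))$ has a local holomorphic right inverse $\Sigma$ with $\Sigma(0,0)=\bk^0$. By Lemma~\ref{L2}(b),
\[
\Gamma(\delta,\bb)=D_{1/\delta}\,e^{w\epsilon}\Lambda_N\left(\Sigma(D_\delta\bb,0)\right)
\]
extends holomorphically to $\delta=0$, where it equals $\Lambda_m(\bb)$. Since $\bk'$ is regular, the implicit function theorem gives a solution $\bb(\delta)\to\bk'$ of $F'(\Gamma(\delta,\bb))=0$ at which the $\bb$-derivative has full rank. We set $\bk(\delta)=\Sigma(D_\delta\bb(\delta),0)$. The identity
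\[
\pi_{n_i'}\left(e^{(w+\delta z_i')\epsilon}\Lambda\right)=D_\delta\,\pi_{n_i'}\left(e^{z_i'\epsilon}D_{1/\delta}\,e^{w\epsilon}\Lambda\right)
\]
shows that $\bk(\delta)$ realizes the new data. Along the family $\Sigma(D_\delta\bb,\mathbf y)$, the Jacobian of the new map with respect to $(\bb,\mathbf y)$ is block triangular with surjective diagonal blocks. So $\bk(\delta)$ is regular. Cleanness follows by applying Lemma~\ref{L1}(d) to the two limits in (\ref{limits}).

Under the additional assumption, $\Sigma$ is a two-sided local inverse and $\bb(\delta)$ is locally unique. For large $k$ we then have $\bk^k=\Sigma(D_{\delta_k}\bb^k,0)$, where $\bb^k=\pi_m(D_{1/\delta_k}e^{w\epsilon}\Lambda_N(\bk^k))\to\bk'$. Also $F'(\Gamma(\delta_k,\bb^k))=0$. Hence $\bb^k=\bb(\delta_k)$. $\Box$

In particular, take $\bk^0$ from Lemma~\ref{L4} with points $(0,1)$ and indices $(m,1)$, and take $w=0$. We rescale $\bk(\delta)$ by $D_{1/\delta}$ and drop the simple root $1/\delta$ from the data. This proves the following rule.

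\medskip
\noindent\textbf{Order raising.} \emph{If some data have a regular realization of order $m$, then they have one of order $m+1$. The latter can be taken clean if the former is clean.}

\subsection{Proof of Theorem~\ref{T1}}

Part (c) follows from (b) by order raising. Let $\mathcal G_{\bn}$ be the set of $\bz$ for which (a) and (b) hold. Domination, regularity and cleanness are algebraic conditions on $(\bz,\bk)$ with rational coefficients. By elimination of quantifiers over $\C$ (Chevalley's theorem), $\mathcal G_{\bn}$ is a Boolean combination of zero sets of polynomials with rational coefficients. It therefore suffices to show that no nonzero polynomial vanishes on $\mathcal G_{\bn}$. We use induction on $r$.

Let $r=1$. Domination requires $N\ge n_1$. For $N=n_1$ it means $\epsilon^{-N}e^{-z_1\epsilon}\in\Lambda$, that is, $\bk=(-z_1,0,\dots,0)$. This realization is regular because $\pi_N(\Lambda_N(\bb))=\bb$, and it has no other roots.

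Let $r>1$. Put $\bn'=(n_1,\dots,n_{r-1})$ and $m=M-n_r$, and fix $\bz'\in\mathcal G_{\bn'}$. We claim that $(\delta\bz',1)\in\mathcal G_{\bn}$ for all small $\delta\ne0$.

By Lemma~\ref{L4}, the points $(0,1)$ with indices $(m,n_r)$ have $\binom Mm$ realizations $\bk^0$ of order $M$. By induction, $(\bz',\bn')$ has $m!/(n_1!\cdots n_{r-1}!)$ realizations $\bk'$ of order $m$. Lemma~\ref{L5} turns each pair $(\bk^0,\bk')$ into a regular realization of $((\delta\bz',1),\bn)$, which is clean if $n_2=\cdots=n_r=1$. By (\ref{limits}), these are distinct for small $\delta$. Their number is (\ref{count}).

It remains to exclude other dominating lattices in $X_M$, including those of lower order. Suppose that $\Lambda^k$ are such lattices for a sequence $\delta_k\to0$. By compactness we may assume that
\[
\Lambda^k\to\Lambda^{\rm out},\qquad D_{1/\delta_k}\Lambda^k\to\Lambda^{\rm in}.
\]
The lattice $\Lambda^{\rm in}$ dominates $(\bz',\bn')$, so its order $m'$ is at least $m$ by induction. By Lemma~\ref{L1}(d), $D_{1/\delta_k}\Lambda^k$ has $T_{m'}$ bounded roots. Thus $\Lambda^k$ has $T_{m'}$ roots that tend to zero, and $\ind_0\Lambda^{\rm out}\ge m'$. We also have $\ind_1\Lambda^{\rm out}\ge n_r$. Lemma~\ref{L4} now gives $m'+n_r\le M$, so $m'=m$. Consequently $\Lambda^{\rm out}=\Lambda_M(\bk^0)$ and $\Lambda^{\rm in}=\Lambda_m(\bk')$ for one of the above pairs. By Lemma~\ref{L1}(a), $\Lambda^k=\Lambda_M(\bk^k)$ for large $k$, with $\bk^k\to\bk^0$. This contradicts the uniqueness in Lemma~\ref{L5}, and the claim is proved.

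By scaling, $(\bz',1/\delta)\in\mathcal G_{\bn}$ for all small $\delta$. So a polynomial that vanishes on $\mathcal G_{\bn}$ vanishes on $\mathcal G_{\bn'}\times\C$, and it is zero by induction. $\Box$

\subsection{Proof of Theorem~\ref{T2}}

At special positions, the realizations of Theorem~\ref{T1} may degenerate. We will restore regularity by bringing in new roots from infinity. Those roots are controlled by the next lemma, whose proof is in the appendix.

\begin{lem}\label{L6}
Let $m\ge0$, $K\ge1$ and $J=2m+2K+1$. If $\kappa_J=1$ and all other parameters vanish, then $\Theta_{m+2K}$ has $KJ=T_{m+2K}-T_m$ simple nonzero roots.
\end{lem}

\textbf{Step 1: a starting lattice.} We approximate $\bz$ by generic configurations and use Theorem~\ref{T1} and compactness. This gives a lattice $\Lambda=\Lambda_m(\bk)$, with $1\le m\le M$, that dominates $(\bz,\bn)$. Let $w_1,\dots,w_\ell$ be all its distinct roots and $\nu_1,\dots,\nu_\ell$ their indices, so that $\ell\le T_m$. Let $F$ be the map attached to these data. The vectors of Lemma~\ref{L3} are $v_i=\epsilon^{-m}p_ie^{-w_i\epsilon}$, with $\deg p_i=m-\nu_i$.

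Choose a point $z_0$ that is neither a root of $\Theta_{m-1}(z;\kappa_1,\dots,\kappa_{2m-3})$ nor one of the points $(w_i+w_j)/2$, $i\le j$. By Lemma~\ref{L1}(b), $\Lambda$ contains a nonzero element $g=\epsilon^{-m}p_0e^{-z_0\epsilon}$ with $\deg p_0\le m$. We have $p_0(0)\ne0$. Otherwise $g/\epsilon$ would lie in $\Lambda_{m-1}(\kappa_1,\dots,\kappa_{2m-3})$ by Eq.~(\ref{LN}), and that lattice would have a root at $z_0$.

\textbf{Step 2: a deformation.} For a nonzero Laurent series $f$, put $f^\#=\epsilon/f(-\epsilon)$. Then $\{f^\#,f\}=1$, and every Laurent series $h$ satisfies
\begin{equation}\label{expand}
h=\{h,f\}f^\#+\{f^\#,h\}f .
\end{equation}
If $f$ has a pole of order $k$, then Eq.~(\ref{LN}) shows that $f\cE+f^\#\cE$ is the lattice of order $k$ containing $f$. In particular, $\Lambda=g\cE+g^\#\cE$. Set $K=\ell(4m-1)$ and $N'=m+2K$, and define
\begin{equation}
\Lambda^S=g\cE+g_S\cE,\qquad g_S=g^\#+Sg,\qquad S=s_1\lambda^{-1}+\cdots+s_K\lambda^{-K}.
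\end{equation}
If $S\ne0$, then $g_S$ has a higher pole than $g$. Since $\{g,g_S\}=-1$, Eq.~(\ref{expand}) gives $g+g_S^\#\in g_S\cE$. Thus $\Lambda^S=g_S\cE+g_S^\#\cE$ is a lattice in $X_{N'}$, and it has order $N'$ when $s_K\ne0$. It depends holomorphically on $S$, also at $S=0$, because its spanning vectors in $\cH_{N'}$ are polynomial in $S$ and have constant rank.

\textbf{Step 3: full rank.} We claim that $F(\Lambda^S)$ has full rank at $S=0$ with respect to $s_1,\dots,s_{K-1}$. By Eq.~(\ref{expand}), $v_i+S\{v_i,g\}g\in\Lambda^S$, so the bracket in Lemma~\ref{L3} is $-S\{v_i,g\}^2$. If the claim fails, there are polynomials $q_i(\lambda)$ of degrees below $\nu_i$, not all zero, with $\sum_iq_i\{v_i,g\}^2=O(\lambda^{K-1})$. Put $B_i(\epsilon)=p_i(\epsilon)p_0(-\epsilon)$ and $d_i=z_0-w_i$. Multiplication by $4\epsilon^{4m+2}$ gives
\begin{equation}
\sum_{i=1}^{\ell}q_i(\epsilon^2)\left[B_i(\epsilon)e^{d_i\epsilon}-B_i(-\epsilon)e^{-d_i\epsilon}\right]^2=O(\epsilon^{4m+2K}).
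\end{equation}
The $2\ell+1$ exponents $0,\pm2d_i$ on the left are distinct by our choice of $z_0$, and their polynomial coefficients have degrees at most $4m-2$. The left side is not zero, since the coefficient of $e^{2d_i\epsilon}$ is $q_iB_i^2$. It solves a linear differential equation with constant coefficients of order $(2\ell+1)(4m-1)=4m+2K-1$. So it cannot vanish to order $4m+2K$, and the claim follows.

\textbf{Step 4: the new roots.} By the implicit function theorem, there is a curve $S(\tau)$ with $s_K=\tau$ and $s_j=O(\tau)$ along which $F(\Lambda^S)$ vanishes and has full rank. For small $\tau\ne0$ we have $\Lambda^{S(\tau)}=\Lambda_{N'}(\bk^\tau)$. Near $S(\tau)$, the parameters of $\Lambda^S$ are holomorphic in $S$. Hence $\bk^\tau$ is a regular realization of the data $(w_i,\nu_i)$.

Write $g_S=Sg\,(1+\omega)$, where $\omega=\epsilon/[S\,g(\epsilon)g(-\epsilon)]$ is odd. With $J=2m+2K+1$, we have $\omega=\tau^{-1}\epsilon^J(\omega_0+O(\epsilon^2))$. Here $\omega_0\ne0$ is a constant, and the other coefficients in the bracket stay bounded as $\tau\to0$. Since $2J>2N'$, the series $\xi_{\bk^\tau}$ equals $\omega$ plus a series independent of $\tau$, modulo $\epsilon^{2N'}$. So if $\rho^J=\tau/\omega_0$, then $D_\rho\bk^\tau$ tends to the parameter vector of Lemma~\ref{L6}. Therefore $\Theta_{N'}(z;\bk^\tau)$ has $T_{N'}-T_m$ large simple roots. The points $w_i$ account for the remaining $T_m$ roots, so $\bk^\tau$ is clean.

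\textbf{Step 5: lowering the indices.} By the case $r=1$ of Theorem~\ref{T1} and order raising, the single point $0$ with index $n$ has a clean regular realization of every order $\nu\ge n$. Using it as $\bk'$ in Lemma~\ref{L5}, we can lower the index at $w_i$ to any value $n\ge 1$ without moving $w_i$. We lower it to $n_j$ if $w_i=z_j$. Otherwise we lower it to $1$ and drop $w_i$ from the data. After $\ell$ such steps, we have a clean regular realization of $(\bz,\bn)$ of order
\[
N'\le m+m(m+1)(4m-1)\le4M^3+3M^2 .
\]
Order raising gives all higher orders. $\Box$

\section{Prescribed rogue clusters in the NLS equation}

We now consider the NLS equation
\begin{equation}
\ii u_t+\tfrac12u_{xx}+|u|^2u=0 .
\end{equation}
We label points of the $(x,t)$ plane by $Z=x+\ii t$, and we set
\begin{equation}\label{zeta}
\zeta_Z(\epsilon)=\Re(Z)\sinh\epsilon+\tfrac{\ii}2\Im(Z)\sinh2\epsilon,\qquad y=\tanh(\epsilon/2).
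\end{equation}
For $\ba\in\C^N$ and power series $\phi,\psi$ with constant term $1$, define
\begin{equation}\label{sigma}
\sigma[\phi,\psi]=\det_{1\le i,j\le N}\left(\sum_{\nu=0}^{2N-1}\Phi_{i\nu}(\phi)\,\Phi_{j\nu}(\psi)^*\right),\qquad
\Phi_{i\nu}(\phi)=[\epsilon^{2i-1}]\left(y^\nu\phi\,e^{\zeta_Z+\xi_{\ba}}\right),
\end{equation}
where the asterisk denotes complex conjugation. The $N$-th order rogue wave is
\begin{equation}\label{uN}
u_N=\hat u_N(Z;\ba)\,e^{\ii t},\qquad \hat u_N=\frac{\sigma[e^\epsilon,e^{-\epsilon}]}{\sigma[1,1]} .
\end{equation}
This is the formula of \cite{OY,YY21a}, with the Schur polynomials written through their generating function. The parameter $a_1$ can be removed by a translation, together with a change of the other parameters. The Peregrine wave is $\hat u_1(Z)=\hat u_1(Z;0)=1-4(1+2\ii t)/(1+4|Z|^2)$.

\subsection{Rogue waves with prescribed clusters}

At the point $Az_i$, where $A\gg1$, we want to see the $n_i$-th order rogue wave with parameters $D_{R_i}\bbeta^i$. Here $\bbeta^i\in\C^{n_i}$ is a fixed vector that gives the shape of the cluster. Its first entry is taken to be zero, which centers the cluster. The number $R_i\ge1$ gives the size of the cluster and may depend on $A$. Let $m_i$ be the largest index of a root of $\Theta_{n_i}(z;\bbeta^i)$, so that $m_i=1$ if those roots are simple. We assume that
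\begin{equation}
E(A)=\max_i\,R_i^{2m_i}/A\to0\qquad (A\to\infty).
\end{equation}

\begin{thm}\label{T3}
Let $\bk^0\in\C^N$ be a regular realization of $(\bz,\bn)$, and let $\bbeta^i$ and $R_i$ be as above. There are a constant $c_0>0$ and parameters $\ba=D_A(\bk^0+o(1))$ such that, for every $i$,
\begin{equation}\label{local}
\hat u_N(Az_i+Z;\ba)=\hat u_{n_i}(Z;D_{R_i}\bbeta^i)+O\left(R_i^{2m_i}/A\right)
\end{equation}
uniformly for $|Z|\le c_0A$. If $\bk^0$ is also clean, then, uniformly on the whole plane,
\begin{equation}\label{global}
\hat u_N(Z;\ba)=1+\sum_{i=1}^r\left[\hat u_{n_i}(Z-Az_i;D_{R_i}\bbeta^i)-1\right]+\sum_w\left[\hat u_1(Z-Aw)-1\right]+O(E(A)),
\end{equation}
where $w$ runs over the other roots of $\Theta_N(z;\bk^0)$.
\end{thm}

By Theorem~\ref{T1}, (\ref{local}) can be achieved for generic positions at every order $N\ge M$. By Theorem~\ref{T2}, both (\ref{local}) and (\ref{global}) can be achieved for all positions at every order $N\ge4M^3+3M^2$. We give three examples before the proof.

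\subsection{Examples}

\textbf{Example 1.} Take all $R_i=1$. Then any fixed rogue waves of orders $n_1,\dots,n_r$ appear together, with error $O(A^{-1})$. For $\bbeta^i=0$ they are super rogue waves. For instance, super rogue waves of orders $2$ and $3$ can be placed at any two distant points inside a fifth-order wave, and the ten choices of $\bk^0$ are given by Eq.~(\ref{explicit}). Three second-order waves at the vertices of a generic triangle fit inside a sixth-order wave, with $90$ choices of $\bk^0$.

\textbf{Example 2.} Take $\bbeta^i=(0,\beta_3^i,0,\dots,0)$ with $\beta_3^i\ne0$, and let $R_i\to\infty$. Then $m_i=1$, and the $i$-th cluster is a Yablonskii--Vorob'ev triangle of $T_{n_i}$ Peregrine waves \cite{YY21a}. Under the single-power parameters of \cite{YY25}, such a triangle has size of order $A^{1/3}$, and its size and orientation are fixed by its position. Here the orientation and the size $R_i=o(A^{1/2})$ are free for each triangle. For $R_i=A^{1/3}$, the error in (\ref{local}) is $O(A^{-1/3})$. This is the rate obtained in \cite{YY25} near each peak, and it now holds on a disc of radius $c_0A$.

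\textbf{Example 3.} Take $\bn=(1,\dots,1)$ and $r=N$. Then $N$ of the $T_N$ Peregrine waves in an $N$-th order rogue wave can be placed at generic positions $Az_1,\dots,Az_N$. There are $N!$ choices of $\bk^0$, and (\ref{global}) holds for each of them.

\subsection{Proof of Theorem~\ref{T3}}

We first express the solution as a function of a lattice. Let $\langle\cdot,\cdot\rangle$ be the Hermitian product on $\cH_N$, linear in its first argument, for which $y^{-N},\dots,y^{N-1}$ are orthonormal. For a subspace $\Lambda$ with basis $f_1,\dots,f_N$, put
\begin{equation}
\cS_{\phi,\psi}(\Lambda)=\frac{\det\langle\phi f_i,\psi f_j\rangle}{\det\langle f_i,f_j\rangle}.
\end{equation}
This does not depend on the basis, and it is a smooth function on the Grassmannian. If $\Lambda\in X_{N-1}$, we can take $f_N=y^{N-1}$, which is fixed by $\phi$ and $\psi$. Row and column operations then reduce both determinants to those computed in $\cH_{N-1}$. So $\cS_{\phi,\psi}(\Lambda)$ does not depend on $N$, and $\cS_{\phi,\psi}(\cO)=1$.

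Changing the variable in a residue gives
\[
\Phi_{i\nu}(\phi)=[y^{N-1-\nu}](\phi f_i),\qquad f_i=\left(\frac y\epsilon\right)^N\frac{d\epsilon}{dy}\;\epsilon^{N-2i}e^{\zeta_Z+\xi_{\ba}} .
\]
The prefactor in $f_i$ is an invertible even series, so these $f_i$ form a basis of $e^{\zeta_Z}\Lambda_N(\ba)$. Hence $\sigma[\phi,\psi]/\sigma[1,1]$ is the value of $\cS_{\phi,\psi}$ at this lattice. With $\cU=\cS_{e^\epsilon,e^{-\epsilon}}$, we obtain
\begin{equation}\label{key}
\hat u_N(Z;\ba)=\cU\left(e^{\zeta_Z}\Lambda_N(\ba)\right)\ \mbox{for all $N$},\qquad \cU\ \mbox{is Lipschitz on each }X_N,\qquad \cU(\cO)=1 .
\end{equation}
This is the only property of the NLS equation that the proof will use. We also need to know how dilations magnify errors.

\begin{lem}\label{L7}
Let $\mathcal K\subset X_N$ be a compact set of lattices of index at most $m$. There are constants $\delta_0,C>0$ such that, if $\Lambda$ and $\Lambda'$ lie within $\delta_0$ of a common point of $\mathcal K$ and $\rho\ge1$, then
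\begin{equation}
\dist(D_\rho\Lambda,D_\rho\Lambda')\le C\rho^{2m-1}\dist(\Lambda,\Lambda').
\end{equation}
If $m=0$, then also $\dist(D_\rho\Lambda,\cO)\le C/\rho$.
\end{lem}

\textbf{Proof.} By compactness, it suffices to work near one lattice, of index $n\le m$. There the coordinates $c_{dq}$ of $U_n$ are bounded Lipschitz functions. The dilation multiplies them by $\rho^{q-d}$, and $q-d\le2n-1$. On the whole chart, the distance between two subspaces is at most the norm of the difference of their coordinate matrices. Finally, $\cO$ is the origin of $U_0$. $\Box$

\textbf{Choice of parameters.} Put $\ba=D_A\bk$. Then
\[
e^{\zeta_{Az_i}}\Lambda_N(\ba)=D_A\Lambda^i,\qquad \Lambda^i=\exp\left[A\zeta_{z_i}(\epsilon/A)\right]\Lambda_N(\bk).
\]
Modulo $\epsilon^{2N}$, the exponent is a polynomial in $A^{-2}$ with constant term $z_i\epsilon$. We impose the $M$ equations
\begin{equation}\label{design}
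\pi_{n_i}(\Lambda^i)=D_{R_i/A}\bbeta^i,\qquad 1\le i\le r .
\end{equation}
As $A\to\infty$, they reduce to $F(\Lambda_N(\bk))=0$. By regularity and the implicit function theorem, they have a solution
\begin{equation}\label{kest}
\bk=\bk^0+O\left(A^{-2}+\max_i(R_i/A)^3\right).
\end{equation}
For large $A$, each $\Lambda^i$ stays in a compact subset of $U_{n_i}$.

\textbf{Proof of (\ref{local}).} We fix $i$ and drop it from $n_i,m_i,R_i$ and $\bbeta^i$. Let $|Z|\le c_0A$, and put $\rho=\max(R,|Z|)$ and
\[
G=\exp\zeta_Z(\epsilon/\rho)=\exp\left[(Z/\rho)\epsilon+O(\rho^{-2})\right].
\]
Since $\zeta_Z$ is additive in $Z$, the two waves in (\ref{local}) are $\cU(D_\rho\Gamma)$ and $\cU(D_\rho\Gamma')$, where
\[
\Gamma=G\,D_{A/\rho}\Lambda^i,\qquad \Gamma'=G\,\Lambda_n(D_{R/\rho}\bbeta).
\]
The operators $G^{\pm1}$ on $\cH_N$ are uniformly bounded. So Eqs.~(\ref{design}) and (\ref{zoom}), with $\delta=\rho/A$, give $\dist(\Gamma,\Gamma')=O(\rho/A)$. Both lattices also lie within $O(c_0+\rho^{-2})$ of the point with $(z,s)=(Z/\rho,R/\rho)$ in the compact set
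\[
\mathcal K=\left\{e^{z\epsilon}\Lambda_n(D_s\bbeta):\ s\ge0,\ \max(|z|,s)=1\right\}.
\]
The index of such a point is $\ind_{z/s}\Lambda_n(\bbeta)$ if $s>0$, and it is zero if $s=0$. Thus it is at most $m$ on $\mathcal K$. It is zero on the compact subset $s\le1/C_0$, where $C_0>1$ exceeds the moduli of all roots of $\Theta_n(z;\bbeta)$.

We choose $c_0$ small and $\rho_0$ large, so that Lemma~\ref{L7} applies to both compact sets when $\rho\ge\rho_0$. If $|Z|\le C_0R$, the error is then $O(\rho^{2m-1}\cdot\rho/A)=O(R^{2m}/A)$. If $|Z|\ge C_0R$, it is $O(\rho^{-1}\cdot\rho/A)=O(1/A)$. When $\rho\le\rho_0$, the maps $D_\rho$ are uniformly Lipschitz and the error is again $O(1/A)$. This proves (\ref{local}). The last assertion of Lemma~\ref{L7} also gives
\begin{equation}\label{tail}
\hat u_n(Z;D_R\bbeta)=1+O(1/|Z|),\qquad |Z|\ge\max(C_0R,\rho_0).
\end{equation}

\textbf{Proof of (\ref{global}).} For one of the other roots $w$, which is simple, define $\Lambda^w$ in the same way as $\Lambda^i$. By (\ref{kest}), $\pi_1(\Lambda^w)=\beta/A$ with $\beta=O(E(A))$. The preceding argument with $n=m=R=1$ is uniform for $|\beta|\le1$. Hence, for $|Z|\le c_0A$,
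\[
\hat u_N(Aw+Z;\ba)=\hat u_1(Z+\beta)+O(1/A)=\hat u_1(Z)+O(E(A)).
\]
We decrease $c_0$ so that the discs of radius $c_0A$ around all points $Az_i$ and $Aw$ are disjoint. By (\ref{tail}), each bracket in (\ref{global}) is $O(1/A)$ outside its own disc. So (\ref{global}) holds inside the discs.

Outside the discs, put $\rho=\max(A,|Z|)$. The lattice $D_{1/\rho}\,e^{\zeta_Z}\Lambda_N(\ba)$ is within $o(1)$ of the set of lattices $e^{z\epsilon}\Lambda_N(D_s\bk^0)$ with $s\ge0$, $\max(|z|,s)=1$, and $|z-sz'|\ge c_0s$ for all roots $z'$ of $\Theta_N(\cdot\,;\bk^0)$. This set is compact and consists of lattices of index zero. Lemma~\ref{L7} gives $\hat u_N=1+O(1/A)$, which completes the proof. $\Box$

\section{Prescribed rogue clusters in the GDNLS equations}

The GDNLS equations are
\begin{equation}
\ii u_t+\tfrac12u_{xx}+\ii\gamma|u|^2u_x+\ii(\gamma-1)u^2u_x^*+\tfrac12(\gamma-1)(\gamma-2)|u|^4u=0,
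\end{equation}
with $\gamma$ real. The values $\gamma=2,1,0$ give the Kaup--Newell, Chen--Lee--Liu and Gerdjikov--Ivanov equations. Their rogue waves depend on a background parameter $\alpha>0$. We now label points of the plane by
\begin{equation}\label{ZG}
Z=\sqrt\alpha\,x+\left[\sqrt\alpha(\alpha-1)+\ii\alpha\right]t,
\end{equation}
and we let $\eta(\epsilon)$ be the odd part of $\ln H$, where $H=(e^\epsilon-\ii\sqrt\alpha)/(1-\ii\sqrt\alpha)$. In the notation of (\ref{zeta})--(\ref{sigma}), the rogue waves of \cite{YCY,YY21b,YY25} are
\begin{eqnarray}
&&u_N=\hat u_N(Z;\ba)\,e^{\ii(1-\gamma-\alpha)x-\frac{\ii}2[\alpha^2+2(\gamma-2)\alpha+1-\gamma]t},\qquad \hat u_N=\frac{(f_N^*)^{\gamma-1}g_N}{f_N^\gamma},\label{uG}\\
&&f_N=\sigma[e^{\eta/2},e^{-\eta/2}],\qquad g_N=\sigma[e^{\epsilon-\eta/2},e^{\eta/2-\epsilon}],
\end{eqnarray}
where the branch is chosen so that $\arg f_N\to0$ at infinity.

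\begin{thm}\label{T4}
Theorem~\ref{T3} holds for the GDNLS equations for all real $\gamma$ and all $\alpha>0$, with $Z$ and $\hat u_N$ given by Eqs.~(\ref{ZG}) and (\ref{uG}), and with $\hat u_1(Z)=\hat u_1(Z;0)$.
\end{thm}

The only new issue is that the denominator is no longer a Gram determinant. It is settled by the following lemma, which is proved in the appendix.

\begin{lem}\label{L8}
The function $\mathcal F=\cS_{e^{\eta/2},e^{-\eta/2}}$ has no zero on $X_N$. It has a continuous argument there, which does not depend on $N$ and vanishes at $\cO$.
\end{lem}

\textbf{Proof of Theorem~\ref{T4}.} The positive factor $\sigma[1,1]$ cancels from $\hat u_N$. So the first identity in (\ref{key}) holds with
\[
\cU=\mathcal F^{-1}\,\cS_{e^{\epsilon-\eta/2},\,e^{\eta/2-\epsilon}}\;e^{-2\ii(\gamma-1)\arg\mathcal F}.
\]
By Lemma~\ref{L8}, $\cU$ is locally the restriction of a smooth function on the Grassmannian, and $\cU(\cO)=1$. Thus all of (\ref{key}) holds, and the proof of Theorem~\ref{T3} applies without change. $\Box$

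\section{Minimal order of a rogue wave with prescribed clusters}

Theorem~\ref{T1}(a) concerns polynomials. We now show that the same bound holds for the waves, with no assumption on the form of their parameters. Consider a sequence $\ba^k\in\C^N$ of parameters for the NLS or GDNLS equations. We say that an $n$-th order wave \emph{appears at} the points $Z^k$ if $\hat u_N(Z^k+Z;\ba^k)\to\hat u_n(Z;\bb)$ pointwise for some $\bb\in\C^n$.

\begin{thm}\label{T5}
Let $\Delta_{\bn}(\bz)\ne0$ and $A_k\to\infty$. Suppose that for each $i$ there are points $Z_i^k=A_kz_i+o(A_k)$ for which one of the following holds.

(i) An $n_i$-th order wave appears at $Z_i^k$.

(ii) First-order waves appear at $T_{n_i}$ points $Z_i^k+R_k\hat z_j+o(R_k)$, where the $\hat z_j$ are distinct and $1\ll R_k\ll A_k$. Both $\hat z_j$ and $R_k$ may depend on $i$.

\noindent Then $N\ge M$. If $N=M$, the distance from $D_{1/A_k}\ba^k$ to the set of $M!/(n_1!\cdots n_r!)$ vectors in Theorem~\ref{T1}(b) tends to zero.
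\end{thm}

Case (ii) covers triangular clusters. By Theorems~\ref{T3} and \ref{T4}, each of these vectors does occur as a limit.

\textbf{Proof.} We first check that a rogue wave determines its order. Consider (\ref{sigma}) with order $n$, fixed parameters $\bb$ and large $|Z|$. Write $\phi=1+\phi_1\epsilon+\cdots$ and $Y=Z+b_1+\phi_1$. For $k=2i-1-\nu\ge0$ we have $\Phi_{i\nu}(\phi)=2^{-\nu}Y^k/k!+O(|Z|^{k-2})$, and the other entries vanish. So the minor with columns $\nu=0,\dots,n-1$ is a nonzero constant times $Y^{T_n}+O(|Z|^{T_n-2})$, and all other minors are $O(|Z|^{T_n-1})$. The Cauchy--Binet formula gives
\[
\frac{\sigma[\phi,\psi]}{\sigma[1,1]}=1+T_n\left[\frac{\phi_1}Z+\left(\frac{\psi_1}Z\right)^*\right]+O(|Z|^{-2}).
\]
Therefore
\begin{equation}\label{far}
\hat u_n=1+2\ii\,T_n\Im(\chi/Z)+O(|Z|^{-2}),
\end{equation}
where $\chi=1$ for the NLS equation and $\chi=1-\gamma/(1-\ii\sqrt\alpha)$ for the GDNLS equations. Since $\chi\ne0$, the function $\hat u_n$ determines $n$. This includes $n=0$, where $\hat u_0=1$.

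Below we pass to subsequences freely. Suppose that an $n$-th order wave appears at $Z^k$. By (\ref{key}) and (\ref{far}), any limit of $e^{\zeta_{Z^k}}\Lambda_N(\ba^k)$ has order $n$. By Lemma~\ref{L1}(d), these lattices then have $T_n$ bounded roots.

Next, let $\Gamma^k\in X_N$ and $\rho_k\to\infty$, with $D_{1/\rho_k}\Gamma^k\to\Gamma$ and $Z^k/\rho_k\to z$. Then $D_{1/\rho_k}\,e^{\zeta_{Z^k}}\Gamma^k\to e^{z\epsilon}\Gamma$. By Lemma~\ref{L1}(d),
\begin{equation}\label{transfer}
e^{\zeta_{Z^k}}\Gamma^k\ \mbox{has $T_n$ roots of size }o(\rho_k)\quad\Longrightarrow\quad\ind_z\Gamma\ge n .
\end{equation}

Now put $\Gamma_i^k=e^{\zeta_{Z_i^k}}\Lambda_N(\ba^k)$. In case (i), $\Gamma_i^k$ has $T_{n_i}$ bounded roots. In case (ii), we apply (\ref{transfer}) with $\Gamma^k=\Gamma_i^k$ and $\rho_k=R_k$. It shows that every $\hat z_j$ is a root of the limit of $D_{1/R_k}\Gamma_i^k$, so $\Gamma_i^k$ has $T_{n_i}$ roots of size $O(R_k)$. In both cases we can apply (\ref{transfer}) with $\Gamma^k=\Lambda_N(\ba^k)$ and $\rho_k=A_k$. It follows that every limit point of $\Lambda_N(D_{1/A_k}\ba^k)$ in $X_N$ dominates $(\bz,\bn)$. Theorem~\ref{T1} and Lemma~\ref{L1}(a) now give both conclusions. $\Box$

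\section{Conclusion and Generalizations}

We have shown that the multiple roots of Adler--Moser polynomials can have any positions and any triangular multiplicities, and that each of them can carry any rogue wave of the corresponding order. For generic positions, orders add. Clusters of orders $n_1,\dots,n_r$ fit into a rogue wave of order $M=n_1+\cdots+n_r$ and into none of lower order, and at order $M$ the rescaled parameters have exactly $M!/(n_1!\cdots n_r!)$ possible limits.

Two questions are not settled here. At the order $M$, the roots that are not prescribed have total multiplicity $T_M-\sum_iT_{n_i}=\sum_{i<j}n_in_j$. We have proved that they are generically simple only when at most one $n_i$ exceeds $1$. This affects the range of orders for which we obtain (\ref{global}), but it does not affect (\ref{local}) or Theorem~\ref{T5}. Also, we have not tried to optimize the bound $4M^3+3M^2$ for special positions.

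The integrable equation enters Theorem~\ref{T3} only through property (\ref{key}). That theorem therefore extends to any system for which this property can be verified, and the other systems in \cite{YY21b} whose determinants have index jumps of two are natural candidates. For index jumps of three, one would use lattices that are invariant under $\epsilon^3$. A counterpart of Lemma~\ref{L4} would then be needed, and we leave this for future work.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

This appendix contains the proofs of Lemmas~\ref{L6} and \ref{L8}.

\medskip
\noindent\textbf{(1) Proof of Lemma~\ref{L6}}

Let $N=m+2K$. Since $2N-1<2J$, the functions in the Wronskian are $\theta_k=z^k/k!$ for odd $k<J$, and
\[
\theta_{J+2i}=\frac{z^{J+2i}}{(J+2i)!}+\frac{z^{2i}}{(2i)!},\qquad 0\le i<K .
\]
Up to a power of $z$, the Wronskian can be computed with $z\,d/dz$ in place of $d/dz$. The row of $z^k$ is then $z^k\mathbf v(k)$, where $\mathbf v(k)=(1,k,\dots,k^{N-1})$. Let $\Pi(s)=(s-1)(s-3)\cdots(s-2N+1)$. Lagrange interpolation gives
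\[
\mathbf v(2i)=\sum_{k=1,3,\dots,2N-1}\frac{\Pi(2i)}{(2i-k)\Pi'(k)}\,\mathbf v(k).
\]
Expressing all rows in this basis and recalling that $\Theta_N$ is monic, we get
\begin{equation}
\Theta_N=z^{T_N}\det\left(\mathbf I+z^{-J}\mathbf C\right),\qquad
C_{ij}=-\frac{(J+2i)!}{(2i)!}\,\frac{\Pi(2i)}{\Pi'(J+2j)}\,\frac1{(J-2i)+2j},\quad 0\le i,j<K .
\end{equation}
The signs of $\Pi(2i)$ and $\Pi'(J+2j)$ alternate with $i$ and $j$. So, up to an overall sign, $\mathbf C$ is similar to a matrix $\widetilde{\mathbf C}$ obtained from the Cauchy matrix $1/[(J-2i)+2j]$ by positive row and column scalings. The numbers $J-2i$ are positive and decreasing, while the numbers $2j$ are nonnegative and increasing. By Cauchy's determinant formula, every $k\times k$ minor of $\widetilde{\mathbf C}$ is nonzero and has sign $(-1)^{k(k-1)/2}$. By the Cauchy--Binet formula, all minors of $\widetilde{\mathbf C}^2$ are positive. A matrix with this property has distinct positive eigenvalues, by the Gantmacher--Krein theorem \cite{GK}. Hence $\mathbf C$ has $K$ distinct nonzero eigenvalues, and each gives $J$ simple nonzero roots of $\Theta_N$. $\Box$

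\medskip
\noindent\textbf{(2) Proof of Lemma~\ref{L8}}

Put $\mu=\sqrt\alpha$ and $\Lambda'=e^{-\eta/2}\Lambda$. The series $e^\eta$ and $H$ differ by an even factor with constant term $1$, which acts on $\Lambda'$ with determinant $1$. So $\mathcal F(\Lambda)$ is a positive multiple of
\begin{equation}\label{compress}
\cS_{H,1}(\Lambda')=\det\frac{p'-\ii\mu}{1-\ii\mu}.
\end{equation}
Here $p$ denotes multiplication by $e^\epsilon=1+2y+2y^2+\cdots$ on $\cH_N$, and $p'$ is its compression to $\Lambda'$ with respect to $\langle\cdot,\cdot\rangle$. If $L(f)$ is the sum of the coordinates of $f$ in the basis $y^k$, then
\begin{equation}\label{rankone}
\langle pf,g\rangle+\langle f,pg\rangle=2L(f)L(g)^* .
\end{equation}

Suppose that (\ref{compress}) vanishes. Then some nonzero $b\in\Lambda'$ is orthogonal to $(p-\ii\mu)\Lambda'$. For integers $k$, put
\[
L_k=L(p^kb),\qquad h_k=\langle p^kb,b\rangle,\qquad d_k=h_k-(-1)^kh_k^* .
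\]
Since $p^j+p^{-j}$ is multiplication by an even series, it preserves $\Lambda'$. Hence $h_{j+1}+h_{1-j}=\ii\mu(h_j+h_{-j})$. Adding $(-1)^j$ times the complex conjugate of this equation, we get
\begin{equation}\label{drel}
d_{j+1}+d_{1-j}=\ii\mu(d_j+d_{-j}),\qquad j\ge0 .
\end{equation}
On the other hand, $d_0=0$, and telescoping (\ref{rankone}) gives, for $k\ge1$,
\begin{equation}
d_k=2\sum_{a=0}^{k-1}(-1)^aL_{k-1-a}L_a^*,\qquad d_{-k}=2\sum_{a=0}^{k-1}(-1)^aL_{a-k}L_{-1-a}^* .
\end{equation}
Assume that $L_a=0$ for $-s\le a<s$, which is an empty condition for $s=0$. Then $d_k=0$ for $|k|\le2s$, while $d_{2s+1}=\pm2|L_s|^2$ and $d_{-2s-1}=\pm2|L_{-s-1}|^2$. Equation (\ref{drel}) with $j=2s$ gives $L_s=0$, and hence $d_{2s+2}=0$. With $j=2s+1$, it then gives $L_{-s-1}=0$, because $\mu\ne0$. By induction, all $L_k$ vanish. Multiplication by $y$ on $\cH_N$ is a polynomial in $p$, so $L(y^kb)=0$ for all $k\ge0$. These numbers are the partial sums of the coordinates of $b$. Thus $b=0$, a contradiction.

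By (\ref{rankone}), the eigenvalues of $p'-\ii\mu$ lie in the closed right half-plane, and we have just shown that they are nonzero. The sum of their principal arguments, minus $N\arg(1-\ii\mu)$, is therefore a continuous argument of $\mathcal F$. Passing from $\cH_{N-1}$ to $\cH_N$ only adds the eigenvalue $1$ to $p'$. So this argument does not depend on $N$, and it vanishes at $\cO$. $\Box$

\begin{thebibliography}{99}
\bibitem{Peregrine} D. H. Peregrine, Water waves, nonlinear Schr\"odinger equations and their solutions, J. Austral. Math. Soc. B 25, 16 (1983).
\bibitem{AAS} N. Akhmediev, A. Ankiewicz and J. M. Soto-Crespo, Rogue waves and rational solutions of the nonlinear Schr\"odinger equation, Phys. Rev. E 80, 026601 (2009).
\bibitem{DGKM} P. Dubard, P. Gaillard, C. Klein and V. B. Matveev, On multi-rogue wave solutions of the NLS equation and positon solutions of the KdV equation, Eur. Phys. J. Spec. Top. 185, 247 (2010).
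\bibitem{GLL} B. Guo, L. Ling and Q. P. Liu, Nonlinear Schr\"odinger equation: generalized Darboux transformation and rogue wave solutions, Phys. Rev. E 85, 026607 (2012).
\bibitem{OY} Y. Ohta and J. Yang, General high-order rogue waves and their dynamics in the nonlinear Schr\"odinger equation, Proc. R. Soc. A 468, 1716 (2012).
\bibitem{Kibler} B. Kibler et al., The Peregrine soliton in nonlinear fibre optics, Nature Phys. 6, 790 (2010).
\bibitem{Chabchoub} A. Chabchoub, N. P. Hoffmann and N. Akhmediev, Rogue wave observation in a water wave tank, Phys. Rev. Lett. 106, 204502 (2011).
\bibitem{YCY} B. Yang, J. Chen and J. Yang, Rogue waves in the generalized derivative nonlinear Schr\"odinger equations, J. Nonlinear Sci. 30, 3027 (2020).
\bibitem{KAA} D. J. Kedziora, A. Ankiewicz and N. Akhmediev, Classifying the hierarchy of nonlinear-Schr\"odinger-equation rogue-wave solutions, Phys. Rev. E 88, 013207 (2013).
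\bibitem{YY21a} B. Yang and J. Yang, Rogue wave patterns in the nonlinear Schr\"odinger equation, Physica D 419, 132850 (2021).
\bibitem{YY21b} B. Yang and J. Yang, Universal rogue wave patterns associated with the Yablonskii--Vorob'ev polynomial hierarchy, Physica D 425, 132958 (2021).
\bibitem{YY24} B. Yang and J. Yang, Rogue wave patterns associated with Adler--Moser polynomials in the nonlinear Schr\"odinger equation, arXiv:2309.01554.
\bibitem{LL} H. Lin and L. Ling, Rogue wave patterns associated with Adler--Moser polynomials featuring multiple roots in the nonlinear Schr\"odinger equation, arXiv:2405.19602.
\bibitem{YY25} B. Yang and J. Yang, Triangular rogue clusters associated with multiple roots of Adler--Moser polynomials in integrable systems, arXiv:2504.01777.
\bibitem{YY26} B. Yang and J. Yang, Rogue-wave and lump patterns associated with the third Painlev\'e equation, arXiv:2604.23275.
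\bibitem{DLL} Z. Deng, H. Lin and L. Ling, Coexistence of two distinct rogue wave patterns in the coupled nonlinear Schr\"odinger equation, arXiv:2604.26757.
\bibitem{AM} M. Adler and J. Moser, On a class of polynomials connected with the Korteweg--de Vries equation, Commun. Math. Phys. 61, 1 (1978).
\bibitem{FOU} S. Fukutani, K. Okamoto and H. Umemura, Special polynomials and the Hirota bilinear relations of the second and the fourth Painlev\'e equations, Nagoya Math. J. 159, 179 (2000).
\bibitem{SW} G. Segal and G. Wilson, Loop groups and equations of KdV type, Publ. Math. IH\'ES 61, 5 (1985).
\bibitem{DG} J. J. Duistermaat and F. A. Gr\"unbaum, Differential equations in the spectral parameter, Commun. Math. Phys. 103, 177 (1986).
\bibitem{PS} A. Pressley and G. Segal, \emph{Loop Groups} (Oxford University Press, Oxford, 1986).
\bibitem{EH} D. Eisenbud and J. Harris, Divisors on general curves and cuspidal rational curves, Invent. Math. 74, 371 (1983).
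\bibitem{Sottile} F. Sottile, The special Schubert calculus is real, Electron. Res. Announc. Amer. Math. Soc. 5, 35 (1999).
\bibitem{GK} F. R. Gantmacher and M. G. Krein, \emph{Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems} (AMS Chelsea, Providence, 2002).
\end{thebibliography}
\end{document}
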